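\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Dm}{|\nabla|}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\epsilon}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\dive}{div}
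\DeclareMathOperator{\osc}{osc}

\title{Sharp trend to equilibrium for flows with random diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Aryan, Rosenzweig and Staffilani showed that the random diffusion $\nu\Dm^s\theta\dot W$ drives periodic active scalars to the uniform distribution with high probability, provided the datum is small in a Gevrey class and $s$ lies in a subinterval of $(\frac12,1]$. We remove the Gevrey hypothesis and reach the scaling-critical Besov regularity, under a linear stability condition. For Riesz interactions, which include the SQG and Patlak-Keller-Segel equations, every $s>0$ is allowed. We obtain the optimal rate of convergence and, in a range containing that of the earlier work, the optimal power of the datum in the probability of failure. An example shows that almost sure global existence is false, and that neither the critical regularity nor the stability condition can be relaxed.
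\end{abstract}
\maketitle

\section{Introduction}
Random diffusion is a multiplicative It\^o noise whose coefficient is a fractional Laplacian. Buckmaster, Nahmod, Staffilani and Widmayer \cite{BNSW} used it to construct, with high probability, global solutions of the inviscid SQG equation. Rosenzweig and Staffilani \cite{RS} extended this to a large class of active scalars, some of which blow up without noise. Aryan, Rosenzweig and Staffilani \cite{ARS} then proved that on the torus these solutions converge exponentially fast to the uniform distribution.

All three papers conjugate away the noise and absorb the resulting multiplier into an exponential weight. This requires Gevrey data, and it confines the order $s$ of the noise to part of $(\frac12,1]$. We show here that both restrictions come from the method. The stability threshold, the rate of convergence and the probability of failure turn out to be those of the linearized equation.

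\subsection{The model}
We study
\begin{equation}\label{eq:spde}
\partial_t\theta+\dive(\theta\M\nabla\g\ast\theta)=\nu\Dm^s\theta\dot W,\qquad (t,x)\in\R_+\times\T^d,
\end{equation}
in the It\^o sense. Here $s,\nu>0$, $\M\ne0$ is a real $d\times d$ matrix, and $W$ is a real Brownian motion on a filtered probability space $(\Omega,\F,\{\F^t\},\PP)$ satisfying the usual conditions. The potential $\g$ is a real distribution with $|\hat\g(k)|\lesssim|k|^{-\ga}$ for some $\ga>0$. The datum $\theta^0$ is real and deterministic with mean $1$. Any other nonzero mean can be absorbed into $\M$.

Write $\theta=1+\varrho$ and $\varrho=\sum_{k\neq0}\varrho_ke^{ik\cdot x}$. Then \eqref{eq:spde} reads
\begin{equation}\label{eq:modes}
d\varrho_k=\big(\ell_k\varrho_k+\Nc(\varrho,\varrho)_k\big)dt+\nu|k|^s\varrho_k\,dW,
\end{equation}
where
\[
\ell_k\coloneqq\hat\g(k)\,k\cdot\M k,\qquad \Nc(f,h)_k\coloneqq\sum_{l+n=k}(k\cdot\M n)\hat\g(n)f_lh_n.
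\]
By It\^o's formula, an equivalent form is
\begin{equation}\label{eq:mild}
\varrho_k^t=E_k^t\varrho_k^0+\int_0^t\frac{E_k^t}{E_k^r}\,\Nc(\varrho^r,\varrho^r)_k\,dr,\qquad E_k^t\coloneqq e^{(\ell_k-\frac{\nu^2}{2}|k|^{2s})t+\nu|k|^sW^t}.
\end{equation}
Each linear mode is described by two numbers,
\[
\Lambda_k\coloneqq\frac{\nu^2}{2}|k|^{2s}-\Re\ell_k,\qquad p_k\coloneqq\frac{2\Lambda_k}{\nu^2|k|^{2s}}.
\]
Indeed, $t^{-1}\log|E_k^t|\to-\Lambda_k$ almost surely, and the law of the maximum of a Brownian motion with drift gives
\begin{equation}\label{eq:tail}
\PP\Big(\sup_{t\ge0}|E_k^t|> R\Big)=\min(1,R^{-p_k}),\qquad R\ge1.
\end{equation}

\subsection{Main results}
Let $\bar s\coloneqq\min(s,1)$. For $\omega,\beta\ge0$, set $\psi_k\coloneqq\omega+\beta|k|^{\bar s}$ and
\[
p_*(\omega,\beta)\coloneqq\inf_{k\ne0}\frac{2(\Lambda_k-\psi_k)}{\nu^2|k|^{2s}},\qquad p_*\coloneqq p_*(0,0)=\inf_{k\ne0}p_k,\qquad\Lambda(\beta)\coloneqq\inf_{k\neq0}\big(\Lambda_k-\beta|k|^{\bar s}\big).
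\]
Our stability condition is $p_*>0$. We also set
\[
\ka\coloneqq2s+\ga-2,\qquad b_0\coloneqq\max(0,1-2s,-\ka).
\]
The strength of the nonlinearity is measured by $\Theta\coloneqq|\M|/\nu^2$, except that $\Theta\coloneqq1+|\M|/\nu^2$ if $\ka<0$ and $\M$ is not antisymmetric. The Besov space $B^\sigma_p=B^\sigma_{2,p}$ and the notion of solution are defined in Section~\ref{ssec:not}. The space $B_p^\sigma$ contains $H^m$ for every $m>\sigma$.

\begin{thm}\label{thm:main}
Let $d\ge1$ and $s,\ga,\nu>0$. Assume that $\ka\ge0$ or that $\hat\g(k)=|k|^{-\ga}$. Suppose that
\begin{equation}\label{eq:param}
0<p\le1,\qquad p<p_*,\qquad\sigma\ge\frac d2-\ka,\qquad\sigma>b_0-\frac{1+\ka}{2},
\end{equation}
and write $\|\cdot\|\coloneqq\|\cdot\|_{B_p^\sigma}$. There are $\eta,C>0$, depending on $\M$ and $\nu$ only through a lower bound for $p_*-p$, such that the following holds for every $\varrho^0\in B^\sigma_p$.
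\begin{enumerate}[(i)]
\item Equation \eqref{eq:modes} has a unique solution up to the time $\tau\coloneqq\inf\{t:\Theta\|\varrho^t\|\ge\eta\}$, and
\[
\PP(\tau<\infty)\le C\big(\Theta\|\varrho^0\|\big)^p.
\]
\item If $\omega,\beta\geq 0$ and $p<p_*(\omega,\beta)$, then there are $R_0,C'>0$, independent of $\varrho^0$, such that
\begin{equation}\label{eq:max}
\PP\Big(\tau<\infty\ \text{ or }\ \sup_{t\ge0}e^{\omega t}\big\|e^{\beta t\Dm^{\bar s}}\varrho^t\big\|>R\Big)\le C'\Big(\frac{\|\varrho^0\|}{R}\Big)^p,\qquad0<R\le R_0.
\end{equation}
\item If $\beta\ge0$ and $\Lambda(\beta)>0$, then almost surely on $\{\tau=\infty\}$, for every $m\in\R$,
\[
\limsup_{t\to\infty}\frac1t\log\big\|e^{\beta t\Dm^{\bar s}}\varrho^t\big\|_{H^m}\le-\Lambda(\beta).
\]
\end{enumerate}
\end{thm}

\begin{remark}
The index $\frac d2-\ka$ is critical for the scaling $\theta\mapsto\lambda^\ka\theta(\lambda^{2s}t,\lambda x)$. It is allowed in \eqref{eq:param} whenever $\ga<d+1$ and $s\le1$, because the last condition then follows from the third. For SQG, $p_*=1$ and the critical index is $2-2s$. For Patlak-Keller-Segel ($\M=\mathbb I$, $\hat\g(k)=|k|^{-2}$), $p_*=1-2/\nu^2$ and the critical index is $\frac d2-2s$.
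\end{remark}

\begin{remark}
If $\ka\ge0$, then $p_*=1+O(|\M|/\nu^2)$. If $\M$ is antisymmetric, then $p_*=1$. In both cases (i) applies to data of any size once $\nu$ is large, and for $p<1$ the probability of failure is $O(\nu^{-2p})$. Small values of $\beta>0$ are always allowed in (ii), so with high probability the solution is smooth for all $t>0$.
\end{remark}

\begin{remark}
Theorem 1.1 of \cite{ARS} assumes that $\ka>0$, that $\frac12<s\le1$ with $s$ large enough in terms of $\ga$, and that $\zeta\coloneqq\frac{\nu^2}2p_*(0,\beta)>0$. It also assumes that $e^{\alpha\Dm^s}\varrho^0$ is small for some $\alpha>0$. It gives decay at rate $\zeta/2$, in Gevrey norm, for $e^{-\nu W^t\Dm^s}\varrho^t$. Since $W^t=o(t)$, part (iii) gives the same quantity the asymptotic rate $\Lambda(\beta)\ge\zeta$. Proposition~\ref{prop:path} shows that the pathwise statement of \cite{ARS} also extends, in $L^2$-based norms, to $0<s\le1$.
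\end{remark}

For smoother data we reach the endpoint exponent.

\begin{thm}\label{thm:end}
In the setting of Theorem~\ref{thm:main}, let $\bar p\coloneqq\min(p_*,1)$ and suppose that $2p>\bar p$. There are $m$ and $C$, independent of $\varrho^0$, such that
\[
\PP(\tau<\infty)\le C\big(\Theta\|\varrho^0\|_{H^m}\big)^{\bar p}.
\]
\end{thm}

Note that $\bar p=p_*$ if $\ka>0$, since then $p_k\to1$, and also if $\M$ is antisymmetric. For every $\M$ and $\g$ in Theorem~\ref{thm:main}, the rate $\Lambda(0)$ is attained, and \eqref{eq:max} with $\omega=\beta=0$ fails for all exponents larger than $p_*$ (Proposition~\ref{prop:opt}). It remains to ask whether the exceptional event really contains singularities. It does for the attractive logarithmic interaction on the circle.

\begin{thm}\label{thm:blow}
Let $d=1$, $\M=1$ and $\hat\g(k)=|k|^{-1}$, so that $p_k=1-2\nu^{-2}|k|^{1-2s}$. Let $s,\nu>0$. The system \eqref{eq:modes} determines the sequence $(\varrho_k^t)_k$ for all $t$. Let $\Omega_{\mathrm{bl}}$ be the event that at some finite time this sequence is not polynomially bounded, so that $\varrho^t$ is not a distribution.
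\begin{enumerate}[(i)]
\item Let $\varrho^0=2\ep\cos Nx$ with $N\geq1$ and $0<\ep\le1$. If $p_N\le0$, then $\PP(\Omega_{\mathrm{bl}})=1$. If $p_N>0$, then $\PP(\Omega_{\mathrm{bl}})\ge c\,\ep^{p_N}$ with $c>0$ independent of $\ep$.
\item If $\sigma<\frac d2-\ka=\frac32-2s$, there are trigonometric polynomials $\varrho^0$ tending to $0$ in $H^\sigma$ for which $\PP(\Omega_{\mathrm{bl}})\to1$.
\end{enumerate}
\end{thm}

The picture for this equation is therefore complete. If $s\ge\frac12$ and $\nu^2>2$, then $p_*=p_1>0$, and by Theorems~\ref{thm:end} and~\ref{thm:blow} the datum $2\ep\cos x$ blows up with probability comparable to $\ep^{1-2/\nu^2}$. For all other $s$ and $\nu$, some arbitrarily small analytic data blow up almost surely.

We do not continue solutions beyond $\tau$, so we give no large-data theory at fixed $\nu$. In particular, we do not decide whether the Euler or SQG equations with random diffusion are almost surely globally well posed. When $p_*>1$, which requires $\ka\le0$, we do not claim that the exponent $1$ is optimal.

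For the noise of order $s=0$, global existence with high probability in Sobolev spaces is due to Glatt-Holtz and Vicol \cite{GhV}. For $s>0$, the later works known to us, on the primitive equations \cite{HLL} and on electron MHD \cite{HPY}, also use Gevrey data. A Sobolev theory exists for pseudo-differential noise that is skew-adjoint to leading order (see \cite{AGMT} and its references), but $\Dm^s$ is self-adjoint. Brze\'zniak and Veraar \cite{BV} observed that for linear equations with self-adjoint noise of this kind, well-posedness depends on the moment in which one works.

\subsection{Comments on the proof}
The second moment of $E_k^t$ grows like $e^{\nu^2|k|^{2s}t}$ when $\ell_k=0$, so there is no energy estimate in $L^2(\Omega)$. On the other hand, $|E_k^t|^p$ is a supermartingale for $0<p<p_k$. In finite dimensions it is classical to use small powers of the norm as Lyapunov functions \cite{Kh} and to read off escape probabilities from the critical moment \cite{BS}.

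Here the function $\|\varrho\|_{H^\sigma}^p$ does not work. It\^o's formula produces the variance of $|k|^s$ under the energy spectrum, with the wrong sign. We instead sum the $p$-th powers of weighted norms, each peaked at one frequency scale. The weights have small, slowly decaying tails, in the manner of Tao's frequency envelopes \cite{Tao}, and this lets each norm absorb its own nonlinear term. The key point, Lemma~\ref{lem:var}, is that the variance is negligible \emph{after summation over scales}.

The nonlinear estimates use the usual commutator cancellations, including the one for generalized SQG from \cite{CCCGW}, and Gevrey weights as in \cite{FT}. Uniqueness needs a further idea, because our weights cannot absorb a transfer from low to very high frequencies. We apply the Lyapunov function to a pair consisting of the difference and a small multiple of one solution, and we iterate over the size of the difference. The same device gives Theorem~\ref{thm:end}.

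The passage to the limit with stopping times follows Glatt-Holtz and Ziane \cite{GhZ}. Theorem~\ref{thm:blow} combines the complex Burgers structure of the equation \cite{CCCF} with a random version of Montgomery-Smith's cascade \cite{MS}.

\subsection{Organization of paper}
Section~\ref{sec:LWP} contains the monotonicity formula, the nonlinear estimates and the construction of solutions. Theorems~\ref{thm:main} and~\ref{thm:end} are proved in Section~\ref{sec:Equi}, and the optimality statements in Section~\ref{sec:opt}.

\subsection{Notation}\label{ssec:not}
Functions are real with mean zero, and frequencies range over $\Z^d\setminus\{0\}$. We write $\langle f,h\rangle\coloneqq\Re\sum_k\overline{f_k}\cdot h_k$, and $\Pi_N$ is the projection to $|k|\le N$. A function $\m$ on $[1,\infty)$ acts as the Fourier multiplier $\m(|k|)$. We set
\[
\|f\|_{H^m}^2\coloneqq\sum_k|k|^{2m}|f_k|^2,\quad\|f\|_{\hat W^{m,1}}\coloneqq\sum_k|k|^m|f_k|,\quad\|f\|_{B^\sigma_p}^p\coloneqq\sum_{i\ge0}\Big(\sum_{2^i\le|k|<2^{i+1}}|k|^{2\sigma}|f_k|^2\Big)^{p/2}.
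\]
For $p\le1$, the quantity $\|\cdot\|_{B_p^\sigma}^p$ is subadditive. For $q\le p\le1$ and $m>\sigma$,
\begin{equation}\label{eq:emb}
\|f\|_{\hat W^{\sigma-d/2,1}}\lesssim\|f\|_{B^\sigma_p}\le\|f\|_{B_q^\sigma}\lesssim\|f\|_{H^m},\qquad\|f\|_{H^{\sigma+s}}^2\lesssim\|f\|_{B^\sigma_p}^{2-p}\|f\|^p_{B_p^{\sigma+2s/p}}.
\end{equation}
If $T=\infty$, the interval $[S,T]$ means $[S,\infty)$.

Let $T$ be a stopping time. A \emph{solution} on $[0,T]$ is an adapted process that satisfies \eqref{eq:modes} for each $k$ and whose paths lie in $C_tB^\sigma_p\cap L^p_tB_p^{\sigma+2s/p}$ on bounded subintervals. The nonlinear term makes sense by \eqref{eq:emb}, because \eqref{eq:param} gives $\sigma+s>\frac{1-\ga}2$ and
\begin{equation}\label{eq:Nk}
|\Nc(f,h)_k|\lesssim_k\|f\|_{H^{(1-\ga)/2}}\|h\|_{H^{(1-\ga)/2}}.
\end{equation}

\section{Local well-posedness}\label{sec:LWP}
The hypotheses of Theorem~\ref{thm:main} are in force in this section and the next. We work with $u\coloneqq\Theta\varrho$, which solves \eqref{eq:modes} with $\Nc$ replaced by $\Qc\coloneqq\Theta^{-1}\Nc$. Using \eqref{eq:param}, fix $b>b_0$ and $\vartheta\in(0,1]$ with
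\begin{equation}\label{eq:btheta}
\sigma-b-\vartheta\ge-\frac{1+\ka}2.
\end{equation}
The dissipation is measured by
\[
e_k^2\coloneqq\nu^2|k|^{2s}+|\Re\ell_k|,\qquad\Ec_\m(f)\coloneqq\sum_k\m(|k|)^2e_k^2|f_k|^2.
\]

Let $u_N$ be the Galerkin approximation, with nonlinearity $\Pi_N\Qc(u_N,u_N)$ and datum $\Pi_Nu^0$. It solves a finite-dimensional SDE with locally Lipschitz coefficients, so it exists up to
\[
\tau_N\coloneqq\inf\{t:\|u_N^t\|^p\ge2\eta^p\}.
\]
We may assume $\|u^0\|<\eta$, since otherwise $\tau=0$ and there is nothing to prove.

\begin{prop}\label{prop:lwp}
If $\eta$ is small enough, there is a solution $u$ on $[0,\tau]$, where $\tau=\inf\{t:\|u^t\|\ge\eta\}$. Any solution on an interval $[0,T]$ with the same datum equals $u$ on $[0,T\wedge\tau]$. Moreover, there is a sequence $N_i\to\infty$ such that, almost surely, $\tau\le\tau_{N_i}$ for all large $i$ and $u_{N_i}\to u$ in $B_p^\sigma$ uniformly on $[0,\tau]$.
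\end{prop}

\subsection{A monotonicity formula}
For $A\ge1$ define
\[
w(r)\coloneqq\begin{cases}e^{Ar},&r\le0,\\ \max\big(e^{-Ar},A^{-2/p}e^{-\vartheta r}\big),&r\ge0,\end{cases}\qquad w_j(x)\coloneqq w\Big(\log x-\frac jA\Big),\quad j=0,1,2,\dots
\]
Then $0<w\le1$, the function $\log w$ is $A$-Lipschitz, and
\begin{equation}\label{eq:wslow}
w(r)\le A^{2/p}e^{\vartheta(r'-r)}w(r')\qquad\text{for }r\le r'.
\end{equation}
For $v$ with values in $\R$ or $\R^2$, put
\[
Y_j\coloneqq\|w_jv\|_{H^0}^2,\quad X_j\coloneqq\|w_jv\|_{H^{s/2}}^2,\quad P_j\coloneqq\|w_jv\|_{H^s}^2,\quad V(v)\coloneqq\sum_jY_j^{p/2},\quad\Dc(v)\coloneqq\sum_jY_j^{p/2-1}P_j.
\]
If $v\neq0$, then every $Y_j$ is positive. If $v=0$, all such sums are understood to be zero. Cauchy-Schwarz gives $X_j^2\le Y_jP_j$. The next lemma almost reverses this inequality on average in $j$.

\begin{lemma}\label{lem:var}
Let $\vep>0$. If $A$ is large enough in terms of $s,p,\vartheta,\vep$, then for all $v\in B_p^{2s/p}$ we have $V(v)\sim_A\|v\|_{B^0_p}^p$, $\Dc(v)\sim_A\|v\|^p_{B_p^{2s/p}}$, and
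\begin{equation}\label{eq:var}
\sum_jY_j^{p/2-1}\Big(P_j-\frac{X_j^2}{Y_j}\Big)\le\vep\,\Dc(v).
\end{equation}
\end{lemma}

\begin{proof}
Let $x_i$ be the sum of $|v_k|^2$ over the shell $i\le A\log|k|<i+1$, and let $G\coloneqq\sum_ie^{2si/A}x_i^{p/2}$. Then $\sum_ix_i^{p/2}\sim_A\|v\|^p_{B_p^0}$ and $G\sim_A\|v\|^p_{B_p^{2s/p}}$. Put $c_n\coloneqq w(n/A)$, so that
\[
c_n^p\le e^{-p|n|}+\mathbf 1_{n>0}A^{-2}e^{-p\vartheta n/A}.
\]
On the $i$-th shell, $w_j$ is within a factor $e$ of $c_{i-j}$. Hence
\begin{equation}\label{eq:shell}
Y_j\ge e^{-2}c_{i-j}^2x_i,\qquad\text{and so}\qquad Y_j^{p/2-1}c_{i-j}^2x_i\le e^2c_{i-j}^px_i^{p/2}.
\end{equation}
Since $c_0=1$, $\sum_nc_n^p<\infty$ and $y\mapsto y^{p/2}$ is subadditive, we get $V\sim_A\sum_ix_i^{p/2}$ and $\Dc\lesssim_AG$.

A variance is at most the mean square deviation from any constant. Therefore
\[
P_j-\frac{X_j^2}{Y_j}\le R_j\coloneqq\sum_kw_j(|k|)^2\big(|k|^s-e^{sj/A}\big)^2|v_k|^2.
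\]
By \eqref{eq:shell},
\[
\sum_jY_j^{p/2-1}R_j\le\vep_AG,\qquad\vep_A\coloneqq e^4\sum_{n\in\Z}c_n^p\sup_{0\le y\le1}\big(e^{sy/A}-e^{-sn/A}\big)^2.
\]
As $A\to\infty$, the contribution of $e^{-p|n|}$ to $\vep_A$ tends to $0$ by dominated convergence. The other contribution is $O(A^{-1})$, because the supremum is at most $e^{2s/A}$ for $n>0$. Thus $\vep_A\to0$.

Finally, $e^{2sj/A}Y_j\le2P_j+2R_j$, so
\[
\tfrac13G\le\sum_je^{2sj/A}Y_j^{p/2}\le2\Dc+2\vep_AG.
\]
Once $\vep_A\le\frac1{12}$, this gives $G\le12\Dc$. The left side of \eqref{eq:var} is then at most $12\vep_A\Dc$.
\end{proof}

\begin{prop}\label{prop:mon}
Let $\omega,\beta\ge0$ and $p<p_*(\omega,\beta)$. There are $A,\vep_0,C>0$ with the following property. Let $S\le T$ be stopping times. On $[S,T]$, let $v$ be an adapted process with paths locally in $C_tB^0_p\cap L^p_tB_p^{2s/p}$ such that
\[
dv_k=\big((\ell_k+\psi_k)v_k+F_k\big)dt+\nu|k|^sv_k\,dW.
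\]
Assume that $\sum_k(|\ell_k||v_k|^2+|v_k||F_k|)$ is locally integrable in time, and that
\begin{equation}\label{eq:hyp}
\langle w_j^2v,F\rangle\le\vep_0\,\Ec_{w_j}(v)\qquad\text{for all $j$ and a.e. }t\in[S,T].
\end{equation}
Then, for $r>0$, on $\{S<\infty\}$,
\begin{equation}\label{eq:mon1}
\PP\Big(\sup_{[S,T]}\|v^t\|_{B_p^0}^p+\nu^2\int_S^T\|v^t\|^p_{B_p^{2s/p}}dt\ge r\ \Big|\ \F^S\Big)\le\frac Cr\|v^S\|^p_{B_p^0}.
\end{equation}
Moreover,
\begin{equation}\label{eq:mon2}
\EE\big[V(v^T);T<\infty\big]\le\EE\big[V(v^S);S<\infty\big].
\end{equation}
The constants depend only on $s,p,\vartheta$, a lower bound for $p_*(\omega,\beta)-p$, and an upper bound for $(\omega+\beta)/\nu^2$.
\end{prop}

\begin{proof}
Take $\delta\in(0,1]$ with $p+2\delta\le p_*(\omega,\beta)$. Set $K_1\coloneqq2+2(\omega+\beta)/\nu^2$ and $\vep_0\coloneqq\delta/(2+2K_1)$. We claim that
\begin{equation}\label{eq:lin}
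2(\Re\ell_k+\psi_k)+2\vep_0e_k^2\le(1-p-\delta)\nu^2|k|^{2s}.
\end{equation}
By definition, $2(\Re\ell_k+\psi_k)\le(1-p-2\delta)\nu^2|k|^{2s}$, which proves the claim when $|\Re\ell_k|\le K_1\nu^2|k|^{2s}$. Otherwise $\Re\ell_k<-K_1\nu^2|k|^{2s}$, and the left side of \eqref{eq:lin} is at most $-\nu^2|k|^{2s}$.

Choose $A$ from Lemma~\ref{lem:var} with $\vep=\delta/4$. The integrability assumptions and \eqref{eq:emb} allow us to sum It\^o's formula for $|v_k|^2$ over $k$. By \eqref{eq:hyp} and \eqref{eq:lin},
\[
dY_j\le(2-p-\delta)\nu^2P_j\,dt+2\nu X_j\,dW,
\]
where the inequality concerns only the drift. Apply It\^o's formula to $(Y_j+\ep)^{p/2}$ and let $\ep\to0$. This gives
\[
dY_j^{p/2}\le\frac{p\nu^2}2Y_j^{p/2-1}\Big[(2-p)\Big(P_j-\frac{X_j^2}{Y_j}\Big)-\delta P_j\Big]dt+p\nu Y_j^{p/2-1}X_j\,dW.
\]
The limit, and the summation over $j$, are justified by dominated convergence. Indeed, $X_j^2\le Y_jP_j$ and $(\sum_jY_j^{p/2-1}X_j)^2\le V\Dc$, while $V$ is locally bounded and $\Dc$ is locally integrable. By \eqref{eq:var},
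\[
V(v^t)+\frac{p\delta\nu^2}4\int_S^t\Dc(v^r)\,dr\le V(v^S)+\mathcal M^t,\qquad t\in[S,T],
\]
for a continuous local martingale $\mathcal M$ that vanishes at time $S$. The right side is nonnegative, so it is a supermartingale. The maximal inequality gives \eqref{eq:mon1}, and optional stopping gives \eqref{eq:mon2}.
\end{proof}

\subsection{Nonlinear estimates}
Call $\m:[1,\infty)\to(0,\infty)$ \emph{admissible}, with constant $L$, if $\log\m$ is an $L$-Lipschitz function of $\log x$ and
\begin{equation}\label{eq:adm}
\m(x)^2\le L(y/x)^{1+\ka}\m(y)^2\qquad\text{for }x\le y.
\end{equation}
Let $h$ be positive and nondecreasing, with $h(x)/x$ nonincreasing. By \eqref{eq:btheta} and \eqref{eq:wslow}, the weights $x^\sigma h(x)w_j(x)$ and $x^{\sigma-b}w_j(x)$ are admissible, uniformly in $j$ and $h$.

\begin{lemma}\label{lem:nl}
Let $\m$ be admissible and $\Ec=\Ec_\m$. The following bounds hold whenever the sums on the left converge absolutely. The constants depend only on $d,s,\ga,L$, the bound on $\hat\g$, and the exponent $b'$.
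\begin{enumerate}[(a)]
\item If $G=e^{a\Dm^{\bar s}}$ with $a\ge0$, then $|\langle\m^2Gf,G\Qc(f,f)\rangle|\lesssim\|Gf\|_{\hat W^{-\ka,1}}\Ec(Gf)$.
\item If $b'\ge b_0$, then
\[
|\langle\m^2z,\Qc(z,f)+\Qc(f,z)\rangle|\lesssim\|f\|_{\hat W^{-\ka,1}}\Ec(z)+\|z\|_{\hat W^{-\ka-b',1}}\Ec(z)^{\frac12}\Ec(\Dm^{b'}f)^{\frac12}.
\]
\item If $b'\geq b_0$, $\Pi_Nf=f$ and $\Pi_Nz=0$, then
\[
|\langle\m^2z,\Qc(f,f)\rangle|\lesssim N^{b_0-b'}\|f\|_{\hat W^{-\ka,1}}\Ec(z)^{\frac12}\Ec(\Dm^{b'}f)^{\frac12}.
\]
\item With $b_1\coloneqq3+|\ka|$, we have $|\langle\m^2z,\Qc(f,f)\rangle|\lesssim\|f\|_{\hat W^{0,1}}\Ec(z)^{\frac12}\Ec(\Dm^{b_1}f)^{\frac12}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\[
\langle z,\Qc(f,h)+\Qc(h,f)\rangle=\sum_{k_1+k_2+k_3=0}\Sigma(k_1;k_2,k_3)z_{k_1}f_{k_2}h_{k_3},
\]
where $\Sigma(k_1;k_2,k_3)\coloneqq-\Theta^{-1}k_1\cdot\M\big(\hat\g(k_2)k_2+\hat\g(k_3)k_3\big)$. In each case we bound the symbol pointwise and apply Young's inequality, with the lowest frequency in $\ell^1$ and the other two in $\ell^2$.

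\emph{Bounds on the symbol.} Label a triple so that $K\coloneqq|k_3|$ is smallest, and let $H\coloneqq\max(|k_1|,|k_2|)$. Then $|k_1|,|k_2|\ge H/2$. We use $|\M|\le\Theta\nu^2$, \eqref{eq:adm}, and the inequalities $\ka+b_0\ge0$ and $2s+b_0\ge1$. They give
\begin{align}
\m(K)^2|\Sigma(k_3;k_1,k_2)|&\lesssim\nu^2\m(K)^2KH^{1-\ga}\lesssim\nu^2\m(H)^2H^{2s}K^{-\ka},\label{eq:S1}\\
|\Sigma(k_1;k_2,k_3)|&\lesssim\nu^2\big(H^{2-\ga}+HK^{1-\ga}\big)\lesssim\nu^2H^{2s+b_0}K^{-\ka-b_0}.\label{eq:S2}
\end{align}
We claim also that if $0<\mu_1,\mu_2\le\mu$ and $|\mu_1-\mu_2|\le\mu(K/H)^{1-\bar s}$, then
\begin{equation}\label{eq:S3}
|\mu_1\Sigma(k_1;k_2,k_3)+\mu_2\Sigma(k_2;k_1,k_3)|\lesssim\mu\,e_{k_1}e_{k_2}K^{-\ka}.
\end{equation}
Since $\mu_1k_1+\mu_2k_2=(\mu_1-\mu_2)k_1-\mu_2k_3$, the terms containing $\hat\g(k_3)$ are bounded by a constant times
\begin{equation}\label{eq:S4}
\mu\nu^2H^{\bar s}K^{2-\ga-\bar s}\le\mu\nu^2H^{2s}K^{-\ka}.
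\end{equation}
Up to sign, the remaining terms are
\[
\Theta^{-1}\big[\mu_1\hat\g(k_2)\,k_1\cdot\M k_2+\mu_2\hat\g(k_1)\,k_2\cdot\M k_1\big].
\]
If $\ka\ge0$, this is $O(\mu\nu^2H^{2-\ga})$, and $H^{2-\ga}\le H^{2s}K^{-\ka}$.

If $\ka<0$, then $\hat\g(k)=|k|^{-\ga}$, and we split $\M=\M_++\M_-$ into symmetric and antisymmetric parts. The matrix $\M_+$ is negative semidefinite, since otherwise $p_{nk}\to-\infty$ as $n\to\infty$ for some $k$. If $\M_+\ne0$, then $\Theta\ge1$, and Cauchy-Schwarz for $-\M_+$ gives
\[
H^{-\ga}|k_1\cdot\M_+k_2|\lesssim|\ell_{k_1}\ell_{k_2}|^{1/2}\le e_{k_1}e_{k_2}K^{-\ka}.
\]
The contribution of $\M_-$ is $\Theta^{-1}(k_1\cdot\M_-k_2)(\mu_1|k_2|^{-\ga}-\mu_2|k_1|^{-\ga})$. Here $k_1\cdot\M_-k_2=-k_1\cdot\M_-k_3$, so this contribution is $O(\mu\nu^2HKH^{-\ga}(K/H)^{1-\bar s})$. That is controlled by \eqref{eq:S4}, and \eqref{eq:S3} follows.

\emph{Proof of (a).} Write the sum in terms of $Gf$ and symmetrize over the three frequencies. Order them so that $|k_1|\ge|k_2|\ge|k_3|$. The term with output $k_i$ carries the factor $\m(|k_i|)^2\Gamma_i$, where
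\[
\Gamma_i\coloneqq\exp\big(a(2|k_i|^{\bar s}-|k_1|^{\bar s}-|k_2|^{\bar s}-|k_3|^{\bar s})\big)\le1.
\]
The term $i=3$ is covered by \eqref{eq:S1}. For the other two we use \eqref{eq:S3} with $\mu_i=\m(|k_i|)^2\Gamma_i$ and $\mu\sim\m(H)^2$. Since $|\m(|k_1|)^2-\m(|k_2|)^2|\lesssim\m(H)^2K/H$, it suffices to show that $|\Gamma_1-\Gamma_2|\lesssim(K/H)^{1-\bar s}$.

This is trivial if $\bar s=1$. If $\bar s<1$, put $y\coloneqq|k_1|^{\bar s}-|k_2|^{\bar s}$, so that $0\leq y\le\bar sK^{\bar s}(K/|k_2|)^{1-\bar s}$. Then, uniformly in $a$,
\[
0\le\Gamma_1-\Gamma_2\le2ay\,e^{ay-aK^{\bar s}}\le2aK^{\bar s}e^{-(1-\bar s)aK^{\bar s}}(K/|k_2|)^{1-\bar s}\lesssim(K/H)^{1-\bar s}.
\]

\emph{Proof of (b).} Where $f$ has the lowest frequency, symmetrize in the two copies of $z$ and use \eqref{eq:S3}. Elsewhere, one copy of $z$ has the lowest frequency. Then \eqref{eq:S1} or \eqref{eq:S2} bounds the weighted symbol by $\nu^2\m(H)^2H^{2s+b'}K^{-\ka-b'}$.

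\emph{Proof of (c).} Here a copy of $f$ has the lowest frequency and $H>N$. The bound in \eqref{eq:S2} is at most $\nu^2N^{b_0-b'}H^{2s+b'}K^{-\ka}$.

\emph{Proof of (d).} Let $k$ be the output frequency and $l$ the larger input frequency, so that $|k|\le2|l|$. Then $|\Sigma|\lesssim\nu^2|l|^2$ and $\m(|k|)\lesssim|l|^{(1+|\ka|)/2}\m(|l|)$. This time we place the smaller input in $\ell^1$.
\end{proof}

\subsection{Galerkin approximation}
In this subsection we use Proposition~\ref{prop:mon} with $\omega=\beta=0$. Let $h$ be as above and apply the proposition to $v=\Dm^\sigma hu_N$ on $[0,\tau_N]$. There $\|u_N\|_{\hat W^{-\ka,1}}\lesssim\eta$, so Lemma~\ref{lem:nl}(a) with $a=0$ gives \eqref{eq:hyp} if $\eta$ is small. Hence, uniformly in $N$ and $h$,
\begin{equation}\label{eq:apriori}
\PP\Big(\sup_{[0,\tau_N]}\|hu_N^t\|^p+\nu^2\int_0^{\tau_N}\|hu_N^t\|^p_{B_p^{\sigma+2s/p}}dt\ge r\Big)\le\frac Cr\|hu^0\|^p.
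\end{equation}

\begin{lemma}\label{lem:diff}
Let $\eta$ be small enough. Let $u'$ be either $u_{N'}$ with $N'>N$, or a solution with datum $u^0$. Let $T\le\tau_N$ be a stopping time such that $u'$ is defined and $\|u'\|^p\le2\eta^p$ on $[0,T]$. Then
\[
\sup_{[0,T]}\|u'-u_N\|_{B_p^{\sigma-b}}\longrightarrow0
\]
in probability as $N\to\infty$, uniformly in the choice of $u'$ and $T$.
\end{lemma}

\begin{proof}
Put $z\coloneqq u'-u_N$ and $Z^t\coloneqq\|z^t\|_{B_p^{\sigma-b}}$. Let $\Pi'$ be $\Pi_{N'}$ in the first case and the identity in the second. The nonlinear term in the equation for $z$ is
\[
\Pi'\big[\Qc(z,z)+\Qc(z,u_N)+\Qc(u_N,z)\big]+(\Pi'-\Pi_N)\Qc(u_N,u_N).
\]
Let $\mathcal A_\rho$ be the event that $Z^t\ge\rho$ for some $t\in[0,T]$. We claim that
\begin{equation}\label{eq:half}
\PP(\mathcal A_\rho)\le\tfrac12\PP(\mathcal A_{\sqrt\eta\rho})\qquad\text{whenever }\rho\ge N^{b_0-b}.
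\end{equation}
For fixed $\rho$, the number of times \eqref{eq:half} can be iterated tends to infinity with $N$. So the claim proves the lemma.

Let $S$ be the first time in $[0,T]$ at which $Z\ge\sqrt\eta\rho$, with $S=\infty$ if there is none. Since $Z^0\le N^{-b}\eta\le\sqrt\eta\rho$, we have $Z^S=\sqrt\eta\rho$ on $\{S<\infty\}$. Starting from $S$, and until time $T$ or until $Z$ reaches $\rho$, consider the pair
\[
v\coloneqq\big(\Dm^{\sigma-b}z,\ \eta^{-1/2}\rho\,\Dm^\sigma u_N\big).
\]

We check the hypotheses of Proposition~\ref{prop:mon}. First, $|\ell_k|\lesssim|k|^{2s+b}$. Next, by \eqref{eq:S1} and \eqref{eq:S2}, the symbol $\Sigma$ times the weight $|k|^{2(\sigma-b)}$ of its output is $O(H^{2\sigma+2s}K^{-\ka})$. As $u'$ and $u_N$ are bounded in $\hat W^{-\ka,1}$ and lie in $L^2_{\mathrm{loc}}H^{\sigma+s}$, all the sums converge absolutely and are locally integrable in time.

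With $\m=x^{\sigma-b}w_j$ we have
\[
\Ec_{w_j}(v)=\Ec_\m(z)+\eta^{-1}\rho^2\Ec_\m(\Dm^bu_N),\qquad\|z\|_{\hat W^{-\ka-b,1}}\lesssim Z\le\rho.
\]
Apply Lemma~\ref{lem:nl}(a)--(c), with $b'=b$, to the first component, and Lemma~\ref{lem:nl}(a) to the second. We obtain
\[
\langle w_j^2v,F\rangle\lesssim\eta\,\Ec_{w_j}(v)+\big(\rho+N^{b_0-b}\big)\Ec_\m(z)^{\frac12}\Ec_\m(\Dm^bu_N)^{\frac12}\lesssim\sqrt\eta\,\Ec_{w_j}(v).
\]
So \eqref{eq:hyp} holds for small $\eta$.

Now $\|v\|_{B_p^0}\ge Z$ and $\|v^S\|^p_{B_p^0}\le3\eta^{p/2}\rho^p$. By \eqref{eq:mon1}, $\PP(\mathcal A_\rho\mid\F^S)\le3C\eta^{p/2}$ on $\{S<\infty\}=\mathcal A_{\sqrt\eta\rho}$. This is at most $\frac12$ for small $\eta$, which proves \eqref{eq:half}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lwp}]
Fix $\eta$ so that \eqref{eq:apriori} and Lemma~\ref{lem:diff} hold. Since $u^0\in B_p^\sigma$, we can choose a slowly growing $h$ as above with $h(x)\to\infty$ and $\|hu^0\|<\infty$. For any $n\geq 1$,
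\[
\|f\|^p\le n^{bp}\|f\|^p_{B_p^{\sigma-b}}+h(n)^{-p}\|hf\|^p.
\]
Hence \eqref{eq:apriori} and Lemma~\ref{lem:diff} show that $\sup_{[0,\tau_N\wedge\tau_{N'}]}\|u_N-u_{N'}\|\to0$ in probability as $N,N'\to\infty$. By Borel-Cantelli, there is a sequence $N_i$ such that almost surely, for all large $i$,
\[
\|u_{N_i}-u_{N_{i+1}}\|^p<2^{-i-1}\eta^p\qquad\text{on }[0,\tau_{N_i}\wedge\tau_{N_{i+1}}].
\]

Let $T_i\le\tau_{N_i}$ be the first time at which $\|u_{N_i}\|^p\ge(2-2^{-i})\eta^p$. By the triangle inequality, $T_i\le T_{i+1}$ for all large $i$. So for large $i$, the sequence converges uniformly on $[0,T_i]$ to a continuous adapted process $u$, and $\|u-u_{N_i}\|^p\le2^{-i}\eta^p$ there. If $T_i<\infty$, then $\|u^{T_i}\|^p\ge(2-2^{1-i})\eta^p>\eta^p$. Thus $\tau$ is a well-defined stopping time, and $\tau\le T_i$ for all large $i$.

By \eqref{eq:apriori} and Fatou's lemma, almost surely some further subsequence, depending on the sample point, is bounded in $L^p(0,\tau;B_p^{\sigma+2s/p})$. Hence $u$ lies in this space. By \eqref{eq:emb}, the subsequence is also bounded in $L^2(0,\tau;H^{\sigma+s})$. By interpolation it converges in $L^2_{\mathrm{loc}}H^{(1-\ga)/2}$. Using \eqref{eq:Nk}, we pass to the limit in the pathwise identity \eqref{eq:mild}. So $u$ is a solution.

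Finally, let $u'$ be a solution on $[0,T]$, and let $T'$ be the minimum of $T$ and the first time at which $\|u'\|^p\geq 2\eta^p$. Lemma~\ref{lem:diff}, applied on $[0,T'\wedge\tau_{N_i}]$, gives $u'=u$ on $[0,T'\wedge\tau]$. Since $\|u\|\le\eta$ on $[0,\tau]$, continuity gives $T'\wedge\tau=T\wedge\tau$.
\end{proof}

\section{Global existence and convergence to equilibrium}\label{sec:Equi}
We prove each estimate for $u_N$, uniformly in $N$. It then passes to $u$ by Proposition~\ref{prop:lwp}, the lower semicontinuity of the norms, and Fatou's lemma. We write $e^{t\psi}$ for the multiplier with symbol $e^{t\psi_k}$.

\begin{lemma}\label{lem:gev}
Let $\omega,\beta\ge0$, $0<q\le p$ and $q<p_*(\omega,\beta)$. There are $R_1\in(0,\eta)$ and $C>0$, independent of $N$, with the following property. If $S$ is a stopping time and $0<R\le R_1$, then on $\{S<\tau_N\}$,
\[
\PP\Big(\big\|e^{(t-S)\psi}u_N^t\big\|_{B_q^\sigma}\ge R\text{ for some }t\in[S,\tau_N]\ \Big|\ \F^S\Big)\le CR^{-q}\|u_N^S\|_{B_q^\sigma}^q.
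\]
\end{lemma}

\begin{proof}
We use Proposition~\ref{prop:mon}, with $q$ in place of $p$, for $v=\Dm^\sigma e^{(t-S)\psi}u_N$. We stop when $\|v\|_{B_q^0}$ reaches $R$. Take $G=e^{\beta(t-S)\Dm^{\bar s}}$ in Lemma~\ref{lem:nl}(a). Since $\|Gu_N\|_{\hat W^{-\ka,1}}\lesssim R$, the lemma gives $\langle w_j^2v,F\rangle\lesssim R\,\Ec_{w_j}(v)$. So \eqref{eq:hyp} holds if $R_1$ is small, and \eqref{eq:mon1} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Existence and uniqueness are Proposition~\ref{prop:lwp}. If $\tau<\infty$, then $\sup_{[0,\tau_{N_i}]}\|u_{N_i}\|^p\ge\eta^p/2$ for all large $i$. The bound on $\PP(\tau<\infty)$ follows from \eqref{eq:apriori} with $h=1$. The dependence of the constants is that stated in Proposition~\ref{prop:mon} and Lemma~\ref{lem:nl}.

(ii) Take $R_0\coloneqq R_1/\Theta$, with $R_1$ from Lemma~\ref{lem:gev} for $q=p$. On the event in \eqref{eq:max}, we have $\|e^{t\psi}u^t\|>\Theta R$ at some finite $t\le\tau$. The same then holds for $u_{N_i}$ for all large $i$. Apply Lemma~\ref{lem:gev} with $S=0$.

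(iii) Let $0\le\omega<\Lambda(\beta)$. Since $\Lambda_k\ge\frac12p_*\nu^2|k|^{2s}$ and $\bar s<2s$, we have $p_*(\omega,\beta)>0$. Hence $p_*(\omega,\beta')>0$ for some $\beta'>\beta$. Let $\psi$ be defined by $(\omega,\beta')$, and choose $q$ and $R_1$ as in Lemma~\ref{lem:gev}.

For $\ep>0$, let $S$ be the first time before $\tau_N$ at which $\|u_N\|_{B_q^\sigma}\le\ep$, with $S=\infty$ if there is none. We have $\|f\|_{B_q^\sigma}\lesssim\|f\|_{B_p^{\sigma+2s/p}}$. So \eqref{eq:apriori} gives $\PP(\tau_N=\infty,\ S>T)\lesssim\ep^{-p}T^{-1}$ for any constant $T>0$. Together with Lemma~\ref{lem:gev}, this yields
\[
\PP\Big(\tau_N=\infty,\ \sup_{t\ge T}\big\|e^{(t-T)\psi}u_N^t\big\|>R_1\Big)\lesssim\ep^q+\ep^{-p}T^{-1}.
\]
The same bound holds for $\tau$ and $u$. Let $T\to\infty$ and then $\ep\to0$. Almost surely on $\{\tau=\infty\}$, there is thus a finite $T$ such that $\|e^{(t-T)\psi}u^t\|\le R_1$ for all $t\ge T$.

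For large $t$ we have $\beta'(t-T)\ge\beta t+1$, and therefore $\|e^{\beta t\Dm^{\bar s}}u^t\|_{H^m}\lesssim_me^{-\omega(t-T)}$. Now let $\omega$ increase to $\Lambda(\beta)$ along a sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:end}]
Assume $u^0\neq0$. Write $u_N=y+z$, where $y_k^t\coloneqq E_k^t(\Pi_Nu^0)_k$ is the linear evolution. Let
\[
\|\cdot\|_+\coloneqq\|\cdot\|_{B_p^{\sigma+b_1}},\qquad m_1\coloneqq\sigma+b_1+d,\qquad m\coloneqq m_1+\frac{d+1}p.
\]
Then $\|y\|_+\lesssim\sup_k|k|^{m_1}|y_k|$. By \eqref{eq:tail} and a union bound,
\begin{equation}\label{eq:ytail}
\PP\Big(\sup_t\|y^t\|_+\ge r\Big)\lesssim\sum_k\Big(\frac{|k|^{m_1-m}\|u^0\|_{H^m}}{r}\Big)^{\bar p}\lesssim\Big(\frac{\|u^0\|_{H^m}}r\Big)^{\bar p}.
\end{equation}

Put $\rho_n\coloneqq2^n\rho_0$, where $\rho_0$ is a fixed multiple of $\|u^0\|_{H^m}$ with $\|y^0\|_+\le\rho_0$. We consider only $n$ with $\rho_n\le\rho_*$, where $\rho_*$ is a small constant with $2\rho_*^p<\eta^p/2$. If $\rho_0>\rho_*$, the theorem is trivial. Let $S_0\coloneqq0$, and for $n\geq 1$ let $S_n$ be the first time at which $\max(\|z\|,\|y\|_+)\ge\rho_n$. Set
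\[
\pi_n\coloneqq\PP(S_n<\infty),\qquad a_n\coloneqq\EE\big[V(\Dm^\sigma z^{S_n});S_n<\infty\big].
\]

On $[S_{n-1},S_n]$ consider the pair $v\coloneqq(\Dm^\sigma z,\,K_0\rho_n\Dm^{\sigma+b_1}y)$. The second component has no forcing. The forcing for $z$ is
\[
\Pi_N\big[\Qc(z,z)+\Qc(z,y)+\Qc(y,z)+\Qc(y,y)\big].
\]
Parts (a), (b) and (d) of Lemma~\ref{lem:nl}, with $\m=x^\sigma w_j$ and $b'=b_1$, give
\[
\langle w_j^2v,F\rangle\lesssim(\rho_n+K_0^{-1})\Ec_{w_j}(v).
\]
So \eqref{eq:hyp} holds with $\omega=\beta=0$ once $K_0$ is fixed large and $\rho_*$ is small.

For a pair $v=(v_1,v_2)$ we have $V(v_1)\le V(v)\le V(v_1)+V(v_2)$. Hence \eqref{eq:mon2} gives
\[
a_n\le a_{n-1}+C\rho_{n-1}^{2p}\pi_{n-1},\qquad a_0=0.
\]
By \eqref{eq:ytail} and Markov's inequality, there is $C_1\ge1$ such that
\[
\pi_n\le C_12^{-n\bar p}+C_1\rho_n^{-p}\sum_{i<n}\rho_i^{2p}\pi_i.
\]
Suppose that $\pi_i\le2C_12^{-i\bar p}$ for all $i<n$, as is the case for $n=1$. Since $2p>\bar p$, the second term is $O(\rho_n^p2^{-n\bar p})$. This is at most $C_12^{-n\bar p}$ if $\rho_*$ is small. By induction, $\pi_n\le2C_12^{-n\bar p}$.

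Taking the largest $n$ with $\rho_n\le\rho_*$, we get $\PP(\sup_{[0,\tau_N]}\|u_N\|^p\ge\eta^p/2)\lesssim\rho_0^{\bar p}$. We conclude as in part (i) of Theorem~\ref{thm:main}.
\end{proof}

For Gevrey data one can also name an explicit event of convergence, as in \cite{BNSW,RS,ARS}. The argument is theirs, with Lemma~\ref{lem:nl}(a) supplying the wider range of $s$.

\begin{prop}\label{prop:path}
Let $0<s\le1$, $\alpha,\beta>0$, $m>\sigma$ and $\zeta=\frac{\nu^2}2p_*(0,\beta)>0$. Put $a^t\coloneqq\alpha+\beta t-\nu W^t$. Suppose that $\|e^{\alpha\Dm^s}\varrho^0\|_{H^m}$ is smaller than a constant independent of $\alpha$. Then almost surely on the event $\{a^t\ge0\text{ for all }t\}$, we have $\tau=\infty$ and
\[
\big\|e^{a^t\Dm^s}\varrho^t\big\|_{H^m}\le e^{-\zeta t/2}\big\|e^{\alpha\Dm^s}\varrho^0\big\|_{H^m}\qquad\text{for all }t\geq 0.
\]
\end{prop}

\begin{proof}
By \eqref{eq:mild}, $v\coloneqq e^{a^t\Dm^s}u_N$ is differentiable in time. While $a^t\ge0$, Lemma~\ref{lem:nl}(a) with $\m=x^m$ gives
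\[
\frac12\frac d{dt}\|v\|_{H^m}^2\le-\sum_k\big(\Lambda_k-\beta|k|^s-C\|v\|_{H^m}e_k^2\big)|k|^{2m}|v_k|^2.
\]
We have $\Lambda_k-\beta|k|^s\ge\zeta$. Inequality \eqref{eq:lin}, used with any positive exponent below $\min(1,p_*(0,\beta))$, also gives $\Lambda_k-\beta|k|^s\gtrsim e_k^2$. So if $\|v\|_{H^m}$ is small initially, it stays small and decays at rate $\zeta/2$. Since $\|u_N\|\lesssim\|v\|_{H^m}$, the result follows on passing to the limit.
\end{proof}

\section{Optimality and finite-time blowup}\label{sec:opt}
\subsection{The exponent and the rate}
The first result applies to general $\M$ and $\g$.

\begin{prop}\label{prop:opt}
Fix $k\ne0$ and let $\varrho^0=2\ep\cos(k\cdot x)$.
\begin{enumerate}[(a)]
\item Let $R>1$. Let $\mathcal G_\ep$ be an event on which a solution is global and satisfies $\|\varrho^t\|_{H^{1/2}}\le\ep^{3/4}$ and $|\varrho_k^t|\le R\ep$ for all $t$. Then $\limsup_{\ep\to0}\PP(\mathcal G_\ep)\le1-\min(1,R^{-p_k})$. No stability assumption is needed here.
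\item In the setting of Theorem~\ref{thm:main}, the bound \eqref{eq:max} with $\omega=\beta=0$ is false if the power $p$ on its right side is replaced by any $q>p_k$.
\item In the same setting, suppose that $\Lambda_k=\Lambda(0)$. With probability tending to $1$ as $\ep\to0$, we have $\tau=\infty$ and $t^{-1}\log\|\varrho^t\|_{H^m}\to-\Lambda(0)$ for every $m$.
\end{enumerate}
\end{prop}

\begin{proof}
If $\|\varrho^t\|_{H^{1/2}}\le\ep^{3/4}e^{-\omega t}$ for all $t$, then \eqref{eq:mild} and \eqref{eq:Nk} give
\begin{equation}\label{eq:prof}
\Big|\frac{\varrho_k^t}{\ep E_k^t}-1\Big|\lesssim\ep^{1/2}\int_0^te^{-2\omega r}|E_k^r|^{-1}dr.
\end{equation}
Take $\omega=0$ and a sequence $\ep_n\to0$. If $\mathcal G_{\ep_n}$ occurs infinitely often, then $\sup_t|E_k^t|\le R$. Part (a) follows from \eqref{eq:tail} and Fatou's lemma.

For (b) and (c), let $\omega=\frac23\Lambda(0)$, so that $p_*(\omega,0)>0$. Apply Theorem~\ref{thm:main}(ii) with $\beta=0$, with a smaller $p$ and a larger $\sigma$, and with $R$ a small multiple of $\ep^{3/4}$. By uniqueness, with probability tending to $1$, we have $\tau=\infty$ and $\|\varrho^t\|_{H^{1/2}}\le\ep^{3/4}e^{-\omega t}$ for all $t$.

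If \eqref{eq:max} held with the power $q$, then (a) would give $R^{-p_k}\lesssim R^{-q}$ for all $R>1$. This proves (b).

If $\Lambda_k=\Lambda(0)$, the integral in \eqref{eq:prof} converges almost surely at $t=\infty$. So with probability tending to $1$, we have $|\varrho_k^t|\ge\frac\ep2|E_k^t|$ for all $t$. Together with Theorem~\ref{thm:main}(iii), this proves (c).
\end{proof}

\subsection{A random cascade}
Now let $d=1$, $\M=1$ and $\hat\g(k)=|k|^{-1}$. For $k\ge1$ we have $\ell_k=k$ and
\[
\Nc(\varrho,\varrho)_k=k\sum_n\operatorname{sgn}(n)\varrho_n\varrho_{k-n}=k\sum_{0<n<k}\varrho_n\varrho_{k-n},
\]
because the terms with $n<0$ cancel those with $n>k$. The system is triangular, so \eqref{eq:mild} determines each $\varrho_k$ for all time. Any solution of \eqref{eq:spde} has these coefficients for as long as it exists. In particular, no solution is global on $\Omega_{\mathrm{bl}}$. If all $\varrho_k^0$ are nonnegative, then so are all $\varrho_k^t$.

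\begin{lemma}\label{lem:casc}
There is a function $\chi$, depending only on $s$ and $\nu$, with $\chi(R)\to1$ as $R\to\infty$, such that the following holds. Suppose that all $\varrho_k^0\ge0$. Let $N\ge1$ and let $S$ be a stopping time. Then
\[
\PP(\Omega_{\mathrm{bl}}\mid\F^S)\ge\chi(R)\qquad\text{on the event}\quad\Big\{S<\infty,\ \sum_{N\le k<2N}\varrho_k^S\ge RN^{2s-1}\Big\}.
\]
\end{lemma}

\begin{proof}
Put $N_n\coloneqq2^nN$, $T\coloneqq S+N^{-2s}$ and $I_n\coloneqq[T-N_n^{-2s},T]$. Define
\[
m_n\coloneqq N^{1-2s}\inf_{t\in I_{n+1}}\sum_{N_n\le k<N_{n+1}}\varrho_k^t,\qquad\xi_n\coloneqq2^s\nu N_n^s\osc_{I_n}W+\tfrac124^s\nu^2.
\]
For $r\le t$ in $I_n$ and $N_n\le k<N_{n+1}$, we have $E_k^t/E_k^r\ge e^{-\xi_n}$. Hence $m_0\ge Re^{-\xi_0}$.

The sum of two frequencies in $[N_{n-1},N_n)$ lies in $[N_n,N_{n+1})$. In \eqref{eq:mild}, keep only these interactions, and only the times in $I_n\setminus I_{n+1}$. For $n\geq1$, this gives
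\[
m_n\ge e^{-\xi_n}(1-4^{-s})2^{n(1-2s)}m_{n-1}^2.
\]
Taking logarithms and iterating, we find
\[
2^{-n}\log m_n\ge\log R-\Xi,\qquad\Xi\coloneqq\sum_{i\ge0}2^{-i}\big(\xi_i+2si\log2+|\log(1-4^{-s})|\big).
\]
By the strong Markov property and Brownian scaling, $\Xi$ is independent of $\F^S$, its law depends only on $s$ and $\nu$, and its mean is finite. If $\Xi<\log R$, then $m_n\ge e^{c2^n}$ for some $c>0$, so $(\varrho_k^T)_k$ is not polynomially bounded. Take $\chi(R)\coloneqq\PP(\Xi<\log R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blow}]
(i) The modes $0<k<N$ vanish identically, so $\varrho_N^t=\ep E_N^t$. Let $R$ be large, and let $S$ be the first time at which $\varrho_N\ge RN^{2s-1}$. By \eqref{eq:tail} and Lemma~\ref{lem:casc},
\[
\PP(\Omega_{\mathrm{bl}})\ge\chi(R)\min\Big(1,\big(\ep R^{-1}N^{1-2s}\big)^{p_N}\Big).
\]
If $p_N>0$, fix $R$ with $\chi(R)\ge\frac12$. If $p_N\le0$, let $R\to\infty$.

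(ii) Let $\varrho_k^0=N^{2s-2}\log N$ for $N\le|k|<2N$, and $\varrho_k^0=0$ otherwise. Then
\[
\|\varrho^0\|_{H^\sigma}\sim N^{\sigma+2s-3/2}\log N\longrightarrow0.
\]
Lemma~\ref{lem:casc} with $S=0$ gives $\PP(\Omega_{\mathrm{bl}})\ge\chi(\log N)\to1$.
\end{proof}

\end{document}
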